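# BLOCKED AND UNBLOCKED FRACTIONAL FACTORIAL DESIGNS WITH ASYMPTOTICALLY MINIMUM ABERRATION

Claude

*Autonomous unpublished manuscript*

The wordlength pattern of a minimum aberration (MA) two-level design with $N$ runs and $n$ factors is determined asymptotically whenever $N^{1/r}\ll n\ll N^{1/(r-1)}$ for a fixed integer $r\ge2$. Such a design has resolution $2r$ and about $n^j/(j!N)$ words of each length $j\ge 2r$. It has half as many shortest words as the best fold-over design. Arranging the runs in blocks of size $b$ multiplies these counts by $1+(-1)^j(b-1)^{1-j}$. Except when $b$ has the order of a positive integer power of $n$, one regular blocked design is asymptotically optimal under all four combined wordlength patterns in the literature, even against nonregular designs. For resolution IV, the order of the second term is also found, for every block size $b\ge4$. The leading term for unblocked resolution IV designs is obtained for every prime power number of levels.

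**1. Introduction.** An experimenter with $N$ runs and $n$ factors usually selects a fraction by the *minimum aberration* (MA) criterion [14]. Finding MA designs, with or without blocks, is the central construction problem for regular fractions.

For two-level unblocked designs, general results are available at the two ends of the range of $n$. Designs with very few generators were treated by Chen and Wu [10]. For $n>N/2$ there is the complementary design theory of Chen and Hedayat [9] and Tang and Wu [21]. Butler [5] and Chen and Cheng [8] treated $5N/16<n\le N/2$ through even designs. Chen and Cheng [7] and Xu and Cheng [25] reached $n\ge17N/64$ by doubling the $2^{5-1}$ design. Between the two ends one relies on computer search [24]. The same problem arises in coding theory, where the doubled designs are the Panchenko codes [1].

Blocking adds a second wordlength pattern, and four ways of merging the two have been proposed [6, 11, 19]. Xu [23] gave sufficient conditions for a blocked design to have MA under all four and obtained such designs with up to 81 runs; see also [26, 27]. He observed that the four criteria usually select the same design. He also studied when an unblocked MA design can be partitioned into small blocks. His conditions start from a known MA design, which is seldom available for large $N$.

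This paper solves both problems asymptotically when $n$ grows like a power of $N$, outside the transition points $n\asymp N^{1/r}$. If $N^{1/r}\ll n\ll N^{1/(r-1)}$, it is classical that the maximum resolution is $2r$, by the sphere packing bound and BCH codes [18]. A convexity argument gives at least about $n^{2r}/((2r)!N)$ words of length $2r$. The difficulty is to attain this number. Fold-over designs, including those from extended BCH codes, have at least twice as many. For $r=2$, projections of the doubled $2^{5-1}$ design have at least about $208/125$ times as many. We show that the lower bound is the true value. We also show that the treatment and block patterns can be optimized at the same time. We know of no earlier determination of the leading constant in this range.

The lower bounds, in Section 2, follow the row-wise moment approach of Xu [22, 23]. The constructions combine BCH codes with a device from graph theory, namely pseudorandom Cayley graphs without short odd cycles. These are due to Alon [3] and Alon and Kahale [4], and we use a variant of a construction of Kopparty [16]. Section 3 collects the tools and Section 4 states the main results. Section 5 gives sharper results for resolution IV. Proofs are in the Appendix.

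We now fix notation. Let $N=2^m$, and let there be $2^p$ blocks of size $b=2^d$, where $d=m-p\ge1$. The case $p=0$ is the unblocked one. A regular design is given by $n$ vectors $T$ that span $GF(2)^m$, together with a linear map $\pi$ onto $GF(2)^d$. Let $A_{j,0}$ be the number of $j$-subsets of $T$ with sum zero. Let $B_j$ be the number whose sum lies in the kernel of $\pi$, and put $A_{j,1}=B_j-A_{j,0}$. Thus $(B_j)$ is the wordlength pattern of the principal block. As in [23], a regular main effect (RME) design is one with $B_1=A_{2,0}=0$, and only these are considered.

In an RME design, $B_2=A_{2,1}$ counts the pairs of vectors in $T$ with the same image under $\pi$. There are $b-1$ possible images, so

$$A_{2,1}\ge L:=\eta n-(b-1)\eta(\eta+1)/2,\qquad \eta=\lfloor n/(b-1)\rfloor .$$

Equality holds if and only if the frequencies of the images differ by at most one.

The four MA criteria sequentially minimize

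$$\begin{aligned}
W_{\rm scf}&=(A_{3,0},A_{2,1},A_{4,0},A_{3,1},A_{5,0},A_{4,1},\ldots),\\
W_1&=(A_{3,0},A_{4,0},A_{2,1},A_{5,0},A_{6,0},A_{3,1},\ldots),\\
W_2&=(A_{3,0},A_{2,1},A_{4,0},A_{5,0},A_{3,1},A_{6,0},\ldots),\\
W_{\rm cc}&=(3A_{3,0}+A_{2,1},A_{4,0},10A_{5,0}+A_{3,1},A_{6,0},\ldots).
\end{aligned}$$

In the first three, $A_{j,1}$ directly follows $A_{j+1,0}$, $A_{2j,0}$ and $A_{2j-1,0}$, respectively. In $W_{\rm cc}$, the entry $\binom{2j-1}{j}A_{2j-1,0}+A_{j,1}$ directly precedes $A_{2j,0}$.

**2. A moment approach: lower bounds and rigidity.** The results of this section do not need regularity. Let $D$ be an $N\times n$ matrix with entries $\pm1$ whose rows are partitioned into blocks of size $b$. For a set $S$ of columns, let $c_S$ be their componentwise product. Following [20], define $A_{j,0}$ as the sum over $|S|=j$ of the squared mean of $c_S$. Define $B_j$ as the same quantity computed within each block and averaged over the blocks. Then $A_{j,1}=B_j-A_{j,0}\ge0$, and for regular designs these are the earlier counts. We call $D$ a *main effect design* if $B_1=A_{2,0}=0$.

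Let $\rho_{ii'}$ be the inner product of rows $i$ and $i'$, divided by $n$. Put

$$I_j=N^{-1}\sum_{\substack{i\ne i'\\ \text{same block}}}\rho_{ii'}^j,\qquad H_j=N^{-1}\sum_{\substack{i,i'\text{ in}\\ \text{different blocks}}}\rho_{ii'}^j,\qquad M_j=1+I_j+H_j,$$

where the sums are over ordered pairs. We normalize the wordlength patterns as

$$\tilde A_j=j!\,Nn^{-j}A_{j,0},\qquad \tilde B_j=j!\,b\,n^{-j}B_j,$$

and write

$$\beta_j=1+(-1)^j(b-1)^{1-j}.$$

In a main effect design, every column sums to zero in every block. Hence $I_0=b-1$ and $I_1=-1$, and Jensen's inequality gives

$$M_j\ge1+I_j\ge\beta_j\qquad\text{for even }j\ge2. \tag{1}$$

LEMMA 1. *Fix $j\ge2$ and $\delta>0$, and let $j'$ be the largest even integer not exceeding $j$. There is a constant $C=C(j,\delta)$ such that*

$$|\tilde A_j-M_j|\le\delta M_{j'}+CNn^{-j/2},\qquad |\tilde B_j-1-I_j|\le\delta(1+I_{j'})+Cbn^{-j/2}.$$

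*If $A_{1,0}=A_{2,0}=A_{3,0}=0$, then $M_2=N/n$, $M_3=0$ and $\tilde A_4=M_4-N(3n-2)/n^3$.*

Limits are taken along sequences of parameters $(n,N,b)$ with $n\to\infty$. For fixed integers $r\ge2$ and $1\le u\le r$, consider the following conditions.

(C1) $n^{r-1}/N\to0$ and $n^r/N\to\infty$.

(C2) $n^u/b\to\infty$ and, if $u\ge2$, also $n^{u-1}/b\to0$.

The case $u=1$ means $b=o(n)$ and includes every fixed block size. For unblocked designs, (C2) with $u=r$ is the same as (C1).

Suppose that $n=N^{\theta+o(1)}$ with $0<\theta<1$ and that $b=n^{\tau+o(1)}$. Then both conditions hold, with $r=\lceil1/\theta\rceil$ and $u=\lfloor\tau\rfloor+1$, unless $1/\theta$ or $\tau$ is a positive integer.

The next lemma shows that one nearly minimal entry determines all later entries.

LEMMA 2. *Consider any sequence of main effect designs.*

(i) *Under* (C1), *$\tilde A_{2r}\ge\beta_{2r}-o(1)$. If also $\tilde A_{2r}\le\beta_{2r}+o(1)$, then $\tilde A_j=\beta_j+o(1)$ and $\tilde B_j=\beta_j+o(1)$ for each fixed $j\ge2r$.*

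(ii) *Under* (C2), *$\tilde B_{2u}\ge\beta_{2u}-o(1)$. If also $\tilde B_{2u}\le\beta_{2u}+o(1)$, then $\tilde B_j=\beta_j+o(1)$ for each fixed $j\ge2u$.*

**3. Some lemmas.** For a probability distribution $\mu$ on a finite vector space, let $\hat\mu(\chi)$ be the mean of the additive character $\chi$. Put

$$\Delta_j(\mu)=\sum_{\chi\ \rm nontrivial}|\hat\mu(\chi)|^j .$$

For a set $S$, we write $\Delta_j(S)$ for $\Delta_j$ of the uniform distribution on $S$. Let $v_1,\ldots,v_{2k}$ be independent samples from a distribution $\mu$ on $GF(2)^e$. By Fourier inversion,

$$\Pr(\text{the first $c$ coordinates of }v_1+\cdots+v_{2k}\text{ vanish})\le2^{-c}\{1+\Delta_{2k}(\mu)\}. \tag{2}$$

A fold-over removes all words of odd length, but it contributes 1 to $\Delta_{2k}$. The following distributions remove the words of one given odd length at almost no cost.

LEMMA 3. *For $k\ge2$ and $e\ge2k$, there is a distribution $\nu_{k,e}$ on $GF(2)^e$ such that*

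(i) *no $2k-1$ points of its support, with repetition allowed, sum to zero;*

(ii) *$\Delta_{2k}(\nu_{k,e})\le C_k2^{-e/(2k-1)}$, where $C_k$ depends only on $k$.*

For resolution IV we also need a version that is the graph of a function.

LEMMA 4. *For $q=2^w\ge2$, there is a map $g:GF(q)^2\to GF(q)\times GF(2)$ whose graph $G$ has the following properties. No three points of $G$, with repetition allowed, sum to zero, and $\Delta_4(G)\le18/q$.*

To select $n$ columns with prescribed frequencies in the principal block, we use the pipage rounding of Ageev and Sviridenko [2].

LEMMA 5. *Let a finite set $Y$ be partitioned into classes. Let $P$ be a multilinear polynomial with nonnegative coefficients, and let $z\in[0,1]^Y$ have integer sum $n$. Then there is an $n$-subset $X$ of $Y$ with $P(1_X)\le P(z)$. Moreover, the number of points of $X$ in each class is the sum of $z$ over that class, rounded up or down.*

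The last lemma allows us to ignore the requirement that $T$ span the space.

LEMMA 6. *If $n\ge m$, any $n$ vectors of $GF(2)^m$ can be replaced by $n$ vectors that span $GF(2)^m$ without increasing any $A_{j,0}$ or $B_j$.*

**4. Main results.** We first show that the two lower bounds in Lemma 2 can be attained together.

THEOREM 1. *Under* (C1) *and* (C2), *for all sufficiently large $n$ there is an RME design $D^*$ with $A_{2,1}=L$ such that, for each fixed $j$,*

$$A_{j,0}=\begin{cases}0,& j<2r,\\ \{\beta_j+o(1)\}\dfrac{n^j}{j!\,N},& j\ge2r,\end{cases} \tag{3}$$

$$A_{j,1}=\begin{cases}0,& j<2u,\\ \{\beta_j+o(1)\}\dfrac{n^j}{j!}\Big(\dfrac1b-\dfrac1N\Big),& j\ge2u.\end{cases} \tag{4}$$

*If $u=1$, then $D^*$ can be chosen so that its principal block sequentially minimizes $B_2,B_3,\ldots$ among all multisets of $n$ nonzero vectors of $GF(2)^d$.*

The columns of $D^*$ have the form

$$t(x)=(\varphi(x),\,x,\,x^3,\ldots,x^{2r-3},\,\psi(x)),$$

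where $x$ ranges over $n$ elements of a binary field, and $\pi$ keeps the first $d$ binary coordinates. The BCH part removes the words of length at most $2r-2$ and the block words of length at most $2u-2$. The labels $\psi(x)$ and $\varphi(x)$, drawn from the distributions of Lemma 3, remove those of lengths $2r-1$ and $2u-1$.

REMARK 1. The labels can be chosen by the method of conditional expectations, and the proof of Lemma 5 is algorithmic. Apart from the last assertion of Theorem 1, the construction therefore runs in deterministic time polynomial in $n$.

The next theorem says that $D^*$ is asymptotically optimal in every entry of every criterion. A competitor can gain a constant factor in one entry only by losing in an earlier one.

THEOREM 2. *Assume* (C1) *and* (C2). *Let $W$ be any of $W_{\rm scf},W_1,W_2,W_{\rm cc}$, and write $W^{(i)}$ for its $i$th entry. Let $D$ be any sequence of main effect designs, regular or not, with the same parameters as $D^*$. If $k$ is fixed and*

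$$W^{(i)}(D)\le\{1+o(1)\}W^{(i)}(D^*)\qquad\text{for all }i<k,$$

*then $W^{(k)}(D)\ge\{1-o(1)\}W^{(k)}(D^*)$.*

Thus the agreement among the four criteria seen in the tables of [23] holds asymptotically under (C1) and (C2). We can also describe the designs that have MA exactly, without knowing what they are.

THEOREM 3. *Assume* (C1) *and* (C2), *and let $D$ have MA among RME designs with respect to one of the four sequences $W$.*

(i) *The first nonzero entries of $W(D)$ and $W(D^*)$ are in the same position, and their ratio tends to one.*

(ii) *If $p=0$ or $u=1$, then $D$ satisfies* (3).

(iii) *If $u=1$, then $D$ satisfies* (4) *and $A_{2,1}(D)=L$. The only possible exceptions are the entries $A_{2,1}$ and $A_{3,1}$ when $W=W_1$ and $r=2$.*

Applying part (ii) with $p=0$ and with a fixed $b$ gives the price of blocking.

COROLLARY 1. *Assume* (C1). *An unblocked MA design has resolution $2r$ and $A_{j,0}\sim n^j/(j!N)$ for each fixed $j\ge2r$. An MA design in blocks of a fixed size $b$ has $1+(b-1)^{1-2r}+o(1)$ times as many words of length $2r$. In particular, for large $n$, no unblocked MA design can be arranged as an RME design in blocks of size $b$.*

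The case $b=2$ is the maximal blocking problem of [23]. Unblocked MA designs can always be maximally blocked when $5N/16<n\le N/2$. Under (C1) they never can for large $n$, and maximal blocking doubles the number of shortest words.

**5. Designs of resolution IV.** For $r=2$ we can give finite bounds, with no restriction on the block size. Put $\alpha=n/N$. In Theorems 4 and 5 and Corollary 2, all constants are absolute.

THEOREM 4. (i) *For $m\le n\le N/8$ and every $b$, there is an RME design with $A_{3,0}=0$, $A_{2,1}=L$ and*

$$\tilde A_4\le1+(b-1)^{-3}+C(\alpha+N/n^2).$$

(ii) *Every main effect design with $A_{3,0}=0$ and $b\ge4$ has*

$$\tilde A_4\ge1+(b-1)^{-3}+\alpha/2-3N/n^2.$$

(iii) *If $3N^{2/3}\le n\le N/8$ and $b\ge4$, an MA design under any of the four criteria has $A_{3,0}=0$ and*

$$A_{4,0}=\frac{n^4}{24N}\Big\{1+\frac1{(b-1)^3}+\Theta\Big(\frac nN\Big)\Big\}.$$

*Under $W_{\rm scf}$, $W_2$ and $W_{\rm cc}$ it also has $A_{2,1}=L$.*

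In part (iii), the effect of blocking on $A_{4,0}$ falls to the order of the second term when $b$ reaches $(N/n)^{1/3}$. Blocks cannot be much smaller than this if the treatment design is to keep MA.

COROLLARY 2. *Let $m\le n\le N/8$. If an unblocked MA design can be arranged as an RME design in blocks of size $b$, then $b\ge c\min(N/n,\,n^2/N)^{1/3}$, where $c>0$.*

Any projection of a design obtained by repeatedly doubling an $N_0$-run design can be arranged in blocks of size $N_0$. Hence no finite list of doubled designs can extend the theory of [7, 25] to all small values of $n/N$.

The $2^{5-1}$ design is the elliptic quadric of $PG(3,2)$. Elliptic quadrics over larger fields give an infinite family of designs that locates the constant in the second term. The construction keeps a random half of each of a family of subspaces, an idea that Conlon [12] used for graphs.

THEOREM 5. *For $N^{3/4}/2\le n\le N/4$, an unblocked MA design satisfies*

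$$1+\alpha-O(\alpha^2)\le\tilde A_4\le1+4\alpha+O(\alpha^2).$$

*If $n$ is a power of two, $4\alpha$ can be replaced by $2\alpha$. The lower bound holds for every orthogonal array of strength three.*

Now let $s\ge3$ be a prime power and consider unblocked $s$-level designs with $N=s^m$ runs. As usual, proportional words are counted once. Let $c_s(m)$ be the largest number of factors in a regular design of resolution at least IV, and put

$$\kappa_s=\limsup_{m\to\infty} m^{-1}\log_sc_s(m).$$

It is known that $\kappa_s\ge2/3$. Determining $\kappa_s$ is the open problem of large caps; see [13] for product constructions. Resolution IV is impossible for $n\ge N^{\kappa_s+\varepsilon}$ and large $N$. Below this threshold the leading term can be found even though $\kappa_s$ is unknown.

THEOREM 6. *Fix a prime power $s\ge3$ and $\varepsilon>0$. If $n^2/N\to\infty$ and $n\le N^{\kappa_s-\varepsilon}$, then an MA $s$-level design has resolution IV and $A_{4,0}\sim(s-1)^3n^4/(24N)$.*

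These results are asymptotic, and they do not identify the exact MA design for given parameters. They do not give the leading constant when $n\asymp N^{1/r}$, where even the maximum resolution is an open question in coding theory. For $r\ge3$ they also omit block sizes $b\asymp n^u$. The constant in the second term of Theorem 5 remains open.

## APPENDIX

Throughout, $\mathrm{Tr}$ is the trace to $GF(2)$. Each character of a binary field is $x\mapsto(-1)^{\mathrm{Tr}(cx)}$ for a unique $c$.

PROOF OF LEMMA 1. Let $P_j(\lambda)$ be $j!$ times the $j$th elementary symmetric function of $n$ signs with sum $\lambda$. Expanding the squared means gives

$$\tilde A_j=N^{-1}n^{-j}\sum_{i,i'}P_j(n\rho_{ii'}).$$

The same formula, restricted to pairs in the same block, gives $\tilde B_j$.

We have $P_0=1$, $P_1=\lambda$ and $P_{j+1}=\lambda P_j-j(n-j+1)P_{j-1}$. Therefore $P_j(\lambda)-\lambda^j$ is a combination of the powers $\lambda^{j-2i}$, $i\ge1$, with coefficients $O(n^i)$. By Young's inequality,

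$$|P_j(\lambda)-\lambda^j|\le\delta|\lambda|^j+Cn^{j/2}.$$

Summing and using $|\rho|^j\le\rho^{j'}$ proves both inequalities. The identities follow from $P_2=\lambda^2-n$, $P_3=\lambda^3-(3n-2)\lambda$ and $P_4=\lambda^4-(6n-8)\lambda^2+3n(n-2)$. □

PROOF OF LEMMA 2. We first prove a claim. If $I_{2k}=(b-1)^{1-2k}+o(1)$, then $1+I_j=\beta_j+o(1)$ for every fixed $j\ge2k$.

By passing to subsequences, we may assume that $b\to\infty$ or that $b$ is constant. In the first case, $|I_j|\le I_{2k}\to0$. In the second case, put $c=-1/(b-1)$. Strict convexity and $c\neq0$ give a $\gamma>0$ such that

$$\rho^{2k}-c^{2k}-2kc^{2k-1}(\rho-c)\ge\gamma(\rho-c)^2\qquad\text{on }[-1,1].$$

Sum this over pairs of distinct rows in the same block, and use $I_0=b-1$ and $I_1=-1$. We obtain $N^{-1}\sum(\rho_{ii'}-c)^2\to0$. Thus $I_j\to(b-1)c^j$, which proves the claim.

For (i), note that $bn^{-j/2}\le Nn^{-j/2}\to0$ when $j\ge2r$. Since $\delta$ is arbitrary, Lemma 1 and (1) give the lower bound. If $\tilde A_{2r}\le\beta_{2r}+o(1)$, Lemma 1 gives $M_{2r}\le\beta_{2r}+o(1)$. By (1), $H_{2r}\to0$ and $I_{2r}=(b-1)^{1-2r}+o(1)$. For $j\ge2r$ we have $|H_j|\le H_{2r}$, and $M_{j'}\le M_{2r}$ is bounded. The claim and Lemma 1 complete (i). Part (ii) is the same argument with $1+I_j$ in place of $M_j$, using $bn^{-u}\to0$. □

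PROOF OF LEMMA 3. Put $l=2k-1$, $w=\lfloor(e-1)/l\rfloor$ and $q=2^w$. Let $\nu_{k,e}$ be the law of

$$(t,\ ty,\ \ldots,\ ty^{l-1},\ 1+\mathrm{Tr}(ty^l),\ v).$$

Here $t$ and $y$ are uniform on $GF(q)$, $v$ is uniform on $GF(2)^{e-lw-1}$, and all three are independent.

Suppose that $l$ such points, with parameters $(t_i,y_i)$, sum to zero. At most $l$ values of $y$ occur. By the Vandermonde determinant, the $t_i$ belonging to each value sum to zero. Hence $\sum_i\mathrm{Tr}(t_iy_i^l)=0$, and the coordinate $1+\mathrm{Tr}(ty^l)$ sums to $l\equiv1\pmod 2$. This contradiction proves (i).

A character that involves $v$ has mean zero. Each other nontrivial character corresponds to a pair $(f,\epsilon)\ne(0,0)$, where $f$ is a polynomial of degree less than $l$ and $\epsilon\in\{0,1\}$. Averaging over $t$ shows that its mean is $\pm\Pr\{f(y)+\epsilon y^l=0\}$, which is at most $l/q$ in absolute value. Therefore $\Delta_{2k}\le2q^l(l/q)^{l+1}=2l^{l+1}/q$. □

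PROOF OF LEMMA 4. For $y\in GF(q)$, let $p_y=(1,y,y^2)$ and $c_y=y^3$. Let $p_\infty=(0,1,0)$ and $c_\infty=0$. In characteristic two, any three of the $p_y$ are linearly independent. Define

$$G=\{(tp_y,\ 1+\mathrm{Tr}(tc_y)):t\in GF(q),\ y\in GF(q)\cup\{\infty\}\}.$$

Every element of $GF(q)^2$ occurs exactly once in the first two coordinates, so $G$ is the graph of a map $g$. The argument for Lemma 3(i) shows that no three points of $G$ sum to zero.

A nontrivial character corresponds to $(f,\epsilon)\neq(0,0)$, where $f$ is a linear form on $GF(q)^3$. The point with $t=0$ is common to all $q+1$ values of $y$. Hence the character sum over $G$ is $\pm q(Z-1)$, where $Z=\#\{y:f(p_y)=\epsilon c_y\}\le4$. The mean of the character is thus at most $3/q$ in absolute value. By Parseval's identity, the squared means sum to $2q$. So $\Delta_4(G)\le(9/q^2)2q$. □

PROOF OF LEMMA 5. Suppose that $z_x$ and $z_y$ are both fractional, and replace them by $z_x+\tau$ and $z_y-\tau$. Then $P$ is concave in $\tau$. We may therefore move $\tau$, without increasing $P$, until one of the two coordinates equals 0 or 1. Do this within classes until each class has at most one fractional coordinate. Then do it with pairs of the remaining fractional coordinates. Since the total is an integer, none remains at the end. Each class sum stays between its original floor and ceiling. □

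PROOF OF LEMMA 6. If $T$ does not span, some $t\in T$ lies in the span of the other vectors. Replace $t$ by $t+v$ with $v\notin\operatorname{span}T$, taking $v\in\ker\pi$ if possible. The rank increases, and the new vector lies in no word. If $v\in\ker\pi$, every $B_j$ is unchanged. Otherwise $\ker\pi\subseteq\operatorname{span}T$, so $\pi(t+v)\notin\operatorname{span}\pi(T)$ and no $B_j$ increases. Repeat until $T$ spans. □

PROOF OF THEOREM 1. We use Weil's bound ([17], Theorem 5.38). If $Q$ is a power of two and $f\in GF(Q)[x]$ has odd degree, then

$$\Big|\sum_x(-1)^{\mathrm{Tr}f(x)}\Big|\le(\deg f-1)\sqrt Q .$$

*Step 1: the candidate columns.* Choose $Q=2^a$ with $2n\le Q<4n$, and identify $GF(Q)$ with $GF(2)^a$. Put $h(x)=(x,x^3,\ldots,x^{2r-3})$. If $u=1$, let $e_1=0$. If $u\ge2$, let

$$e_1=\big\lfloor\tfrac12\min\{d-(u-1)a,\ m-(r-1)a\}\big\rfloor,$$

which tends to infinity by (C1) and (C2). In both cases $e_2=m-(r-1)a-e_1\to\infty$.

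Independently for all $x\in GF(Q)$, draw $\psi(x)$ from $\nu_{r,e_2}$ and, if $u\ge2$, draw $\varphi(x)$ from $\nu_{u,e_1}$. Put $t(x)=(\varphi(x),h(x),\psi(x))\in GF(2)^m$, and let $\pi$ keep the first $d$ coordinates.

If $u\ge2$, then $\pi t(x)$ includes $\varphi(x),x,\ldots,x^{2u-3}$, and we put $V=\{0\}$. If $u=1$, then $d\le a$, so $\pi t(x)$ consists of the first $d$ bits of $x$. In this case let $V$ be the subspace on which these bits vanish. Put $Y=GF(Q)\setminus V$ and $b'=Q/|V|$. Then $|Y|\ge Q/2\ge n$.

*Step 2: there are no short words.* Suppose that the power sums with exponents $1,3,\ldots,2v-1$ vanish on a set of nonzero field elements. By squaring, those with exponents $1,2,\ldots,2v$ all vanish. The Vandermonde determinant then shows that the set is empty or has more than $2v$ elements.

Take $v=r-1$ and apply Lemma 3(i) to $\psi$. This shows that $t(Y)$ has $A_{j,0}=0$ for $j<2r$. If $u\ge2$, take $v=u-1$ and apply Lemma 3(i) to $\varphi$. This shows that $B_j=0$ for $j<2u$. If $u=1$, then $B_1=0$ by the choice of $Y$.

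*Step 3: counting the shortest words.* Let $(k,d')$ be $(r,m)$ or, when $u\ge2$, $(u,d)$. Let $\mathcal W_{k,d'}$ be the family of $2k$-subsets of $Y$ over which the first $d'$ coordinates of $t(x)$ sum to zero. We claim that

$$E|\mathcal W_{k,d'}|\le\{\beta_{2k}+o(1)\}\frac{|Y|^{2k}}{(2k)!\,2^{d'}}. \tag{5}$$

Let $c$ be the number of these $d'$ coordinates that belong to $h$. Then $2^c=o(Q^k)$. Indeed, $2^c\le Q^{r-1}$ when $k=r$, and $2^c\le b=o(n^u)$ when $k=u$.

The number of ordered $2k$-tuples from $Y$ on which these $c$ coordinates sum to zero is

$$2^{-c}\sum_f\lambda_f^{2k},\qquad \lambda_f=\sum_{x\in Y}(-1)^{\mathrm{Tr}f(x)},$$

where $f$ ranges over $2^c$ linear combinations of $x,x^3,\ldots,x^{2r-3}$. We have $\lambda_0=|Y|$. For nonzero $f$ of degree one, $\lambda_f=-|Y|/(b'-1)$ if $\mathrm{Tr}f$ vanishes on $V$, which happens for at most $b'-1$ choices. Otherwise $\lambda_f=0$. If $\deg f\ge3$, then $\lambda_f=O(\sqrt Q)$ by Weil's bound, because the indicator of $V$ is an average of characters. Consequently,

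$$\sum_f\lambda_f^{2k}\le|Y|^{2k}\{1+(b'-1)^{1-2k}\}+O(2^cQ^k)=\{\beta_{2k}+o(1)\}|Y|^{2k}.$$

Here we used that $b'=b$ if $u=1$, while $b$ and $b'$ both tend to infinity if $u\ge2$.

For a fixed $2k$-subset, the remaining $d'-c$ coordinates sum to zero with probability at most $\{1+o(1)\}2^{c-d'}$, by (2) and Lemma 3(ii). For the coordinates of $\varphi$, this holds because $\Delta_{2k}\le\Delta_{2u}$. The coordinates of $\psi$ are involved only when $k=r$. Indeed, if $k=u<r$, then $b=o(Q^{r-1})$, so $d\le(r-1)a$. This proves (5).

*Step 4: selecting $n$ columns.* If $u\ge2$, treat $Y$ as a single class and put $z_x=n/|Y|$. If $u=1$, the classes are the $b-1$ nonzero cosets of $V$. In this case take a multiset of $n$ nonzero vectors of $GF(2)^d$ that sequentially minimizes $B_2,B_3,\ldots$. It has $B_2=L$, so its frequencies differ by at most one. On each coset, let $z_x$ be the corresponding frequency divided by $|V|$. Since $|V|\ge2n/b$ is an integer, $z_x\le1$. In both cases $z_x\le\{1+o(1)\}n/|Y|$.

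Let $P$ be the sum, over the one or two pairs $(k,d')$ of Step 3, of

$$(2k)!\,2^{d'}n^{-2k}\sum_{S\in\mathcal W_{k,d'}}\ \prod_{x\in S}z_x .$$

Fix labels for which $P(z)$ is at most its expectation. Apply Lemma 5 to obtain $X$, and apply Lemma 6 to $t(X)$. Call the resulting design $D^*$.

If $u\ge2$, (5) gives $\tilde A_{2r}+\tilde B_{2u}\le\beta_{2r}+\beta_{2u}+o(1)$. The lower bounds in Lemma 2 then force $\tilde A_{2r}=\beta_{2r}+o(1)$ and $\tilde B_{2u}=\beta_{2u}+o(1)$. Also $A_{2,1}=0=L$.

If $u=1$, (5) gives $\tilde A_{2r}\le\beta_{2r}+o(1)$. The principal block has the chosen optimal pattern, and $\tilde B_2=2bL/n^2=\beta_2+o(1)$.

In both cases, Lemma 2 and Step 2 give (3), and they give $\tilde B_j=\beta_j+o(1)$ for $j\ge2u$. Now (4) follows from $A_{j,1}=B_j-A_{j,0}$. For $2u\le j<2r$, use that $b=o(N)$ when $u<r$. For $j\ge2r$, use that $1/b-1/N\ge1/(2b)$ when $p\ge1$. When $p=0$, both sides of (4) vanish. □

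PROOF OF THEOREM 2. We may assume that $W^{(k)}(D^*)>0$. We may also assume that either $b=2$ throughout or $b\ge4$ throughout. If $b=2$, each block is a fold-over pair, so $A_{j,0}=A_{j,1}=0$ for odd $j$ in every main effect design. If $b\ge4$, then $\beta_j\ge8/9$ for all $j\ge2$. Thus the nonzero entries in (3) and (4) are determined up to factors $1+o(1)$.

In each sequence $W$, the $A_{j,0}$ appear in increasing order of $j$, and so do the $A_{j,1}$. Moreover, $A_{j,1}$ appears after $A_{j,0}$ for $j\ge3$.

First suppose that the $k$th entry is a single term $A_{j,0}$ or $A_{j,1}$. This covers $W_{\rm cc}$ when $b=2$. If the entry is $A_{2r,0}$, apply the lower bound in Lemma 2(i). If it is any other term with $j\ge2r$, then $A_{2r,0}$ is an earlier entry. By Lemma 2(i), $D$ has the same asymptotic values of $A_{j,0}$ and $B_j$ as $D^*$, which suffices.

The remaining possibility is $A_{j,1}$ with $2u\le j<2r$. By hypothesis, $A_{i,0}(D)=0$ for $i\le j$, so $A_{i,1}(D)=B_i(D)$ for these $i$. If $j=2u$, apply the lower bound in Lemma 2(ii). If $j>2u$, then $A_{2u,1}$ is an earlier entry, and the second assertion of Lemma 2(ii) applies.

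Now let $W=W_{\rm cc}$ and $b\ge4$, and let the $k$th entry be

$$E_j=\binom{2j-1}{j}A_{2j-1,0}+A_{j,1}.$$

If $j>r$, then $A_{2r,0}$ is an earlier entry, so $A_{2j-1,0}(D)\sim A_{2j-1,0}(D^*)$. Also $A_{j,1}(D^*)=O(n^j/b)=o(n^{2j-1}/N)$, because $n^{j-1}/N\to\infty$. The conclusion follows.

If $j\le r$, then $E_i(D^*)=B_i(D^*)$ for $2\le i\le j$, and we may assume that $j\ge2u$. For even $i\le j$ we have $A_{i,0}(D)=0$. When $j>2u$, this gives

$$B_{2u}(D)\le E_{2u}(D)\le\{1+o(1)\}B_{2u}(D^*).$$

By Lemma 2(ii), $B_j(D)\ge\{1-o(1)\}B_j(D^*)$, whether $j=2u$ or $j>2u$. If $j$ is even, $A_{j,0}(D)=0$. If $j$ is odd, then

$$A_{j,0}(D)\le E_{(j+1)/2}(D)=O(n^{(j+1)/2}/b)=o(n^j/b).$$

In either case $E_j(D)\ge B_j(D)-A_{j,0}(D)\ge\{1-o(1)\}E_j(D^*)$. □

PROOF OF THEOREM 3. The sequence $W(D)$ is lexicographically at most $W(D^*)$. So it vanishes before the first nonzero entry of $W(D^*)$, and it does not exceed that entry. Theorem 2 gives the matching lower bound, which proves (i). If $p=0$, that entry is $A_{2r,0}$, and Lemma 2(i) gives (3).

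Let $u=1$, and take $D^*$ with an optimal principal block. We proceed by induction along the entries of $W$ that precede $A_{2r,0}$. We show that $A_{i,0}(D)=0$ for each $A_{i,0}$ encountered, and that $B_j(D)=B_j(D^*)$ for each $A_{j,1}$ encountered.

At an entry $A_{i,0}$, the value for $D^*$ is zero, so the value for $D$ is zero. At an entry involving $A_{j,1}$, the value for $D^*$ is $B_j(D^*)$. By induction, $A_{j,0}(D)=0$ and $B_i(D)=B_i(D^*)$ for $i<j$. The optimality of the principal block gives $A_{j,1}(D)=B_j(D)\ge B_j(D^*)$. Since $D$ has MA, equality holds. In the case of $W_{\rm cc}$, it also follows that $A_{2j-1,0}(D)=0$.

We conclude that $A_{2r,0}(D)\le A_{2r,0}(D^*)$. Lemma 2(i) gives (3), and it gives (4) for $j\ge2r$. Unless $W=W_1$ and $r=2$, the term $A_{2,1}$ precedes $A_{2r,0}$. Then $B_2(D)=L$, and Lemma 2(ii) gives the rest of (4). □

PROOF OF THEOREM 4. (i) Let $q=2^w$, where

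$$w=\min\{\lfloor(m-1)/3\rfloor,\ \lfloor\log_2(N/(4n))\rfloor\}\ge1.$$

Then $1/q\le\max(8\alpha,2N^{-1/3})$. Moreover $N^{-1/3}\le\max(\alpha,N/n^2)$, because $\alpha^2\cdot N/n^2=1/N$.

Put $\Omega=GF(q)^2\times GF(2)^{m-3w-1}$, so that $|\Omega|=N/(2q)\ge2n$. Extend the map $g$ of Lemma 4 to $\Omega$ by ignoring the second factor. Let $t(x)=(x,g(x))\in GF(2)^m$. The set $t(\Omega)$ has no words of length at most three, and its uniform distribution $\mu$ has $\Delta_4(\mu)\le18/q$.

Let $\pi$ keep the first $d$ coordinates, and put $b'=\min(b,|\Omega|)$. Let $V$ be the subspace of $\Omega$ on which the first $\log_2b'$ coordinates vanish. Put $Y=\Omega\setminus V$, and let $\mu'$ be uniform on $t(Y)$.

Write characters additively as $(\xi,\zeta)$, according to the two components of $t(x)$. For $\zeta=0$ and $\xi\ne0$, the value $\hat\mu'(\xi,0)$ is $-1/(b'-1)$ if $\xi\in V^\perp$, and is zero otherwise. For $\zeta\ne0$,

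$$\hat\mu'(\xi,\zeta)=\frac{b'}{b'-1}\Big\{\hat\mu(\xi,\zeta)-\frac1{b'}\sum_{\xi'\in V^\perp}\hat\mu(\xi+\xi',\zeta)\Big\}.$$

By Minkowski's inequality, the $\ell_4$ norm of $\hat\mu'$ over $\zeta\neq0$ is at most four times that of $\hat\mu$. Hence

$$\Delta_4(\mu')\le(b'-1)^{-3}+4^4\cdot18/q\le(b-1)^{-3}+C(\alpha+N/n^2).$$

By (2), $t(Y)$ has at most $|Y|^4\{1+\Delta_4(\mu')\}/(24N)$ words of length four. Apply Lemma 5 to the polynomial that counts these words, with $z_x=n/|Y|$ and with the nonzero cosets of $V$ as classes. This gives $n$ columns with $\tilde A_4\le1+\Delta_4(\mu')$.

If $b\le|\Omega|$, the classes are the fibers of $\pi t$, so $A_{2,1}=L$. If $b>|\Omega|$, then $\pi t$ is injective, so $A_{2,1}=0=L$. Lemma 6 completes the construction.

(ii) By Lemma 1, $I_2+H_2=1/\alpha-1$ and $I_3+H_3=-1$. The Cauchy–Schwarz inequality gives

$$M_4-1=I_4+H_4\ge\alpha/(1-\alpha). \tag{6}$$

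Put $\gamma=(b-1)^{-3}$. By Lemma 1, it suffices to show that $I_4+H_4\ge\gamma+\alpha/2$. This follows from (6) if $\gamma\le\alpha/2$. It is immediate if $\gamma>\alpha/2$ and $I_4\ge2\gamma$. In the remaining case $I_4<2\gamma$, and Hölder's inequality gives

$$|I_3|\le(b-1)^{1/4}I_4^{3/4}\le2^{3/4}(b-1)^{-2}<1/5.$$

Thus $H_3\le-4/5$, and $H_4\ge H_3^2/H_2\ge16\alpha/25$. Finally, $I_4\ge\gamma$ by (1).

(iii) Every RME design has $A_{3,0}\ge0$ and $A_{2,1}\ge L$, and the design in (i) attains both bounds. An MA design therefore has $A_{3,0}=0$ under each criterion, and it has $A_{2,1}=L$ under $W_{\rm scf}$, $W_2$ and $W_{\rm cc}$. Its $A_{4,0}$ is at most that of the design in (i). Since $N/n^2\le\alpha/27$, parts (i) and (ii) give the formula. □

PROOF OF COROLLARY 2. By Theorem 4(i) with $p=0$, the design has $A_{3,0}=0$ and $\tilde A_4\le1+C'(\alpha+N/n^2)$. By (1) and Lemma 1, $\tilde A_4\ge1+(b-1)^{-3}-3N/n^2$. Comparing the two bounds gives the result. □

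PROOF OF THEOREM 5. In the stated range, $N/n^2\le16\alpha^2$. The lower bound follows from (6) and Lemma 1.

Let $q=2^w$ be the largest power of two not exceeding $1/(2\alpha)$. Then $q\ge2$, $q^4\le N$ and $1/q<4\alpha$. If $n$ is a power of two, $1/q=2\alpha$.

Let $p_1,\ldots,p_{q^2+1}\in GF(q)^4$ represent the points of an elliptic quadric of $PG(3,q)$. Any three are linearly independent. Exactly $q^2+1$ planes meet the quadric in one point, and all other planes meet it in $q+1$ points [15]. Choose $c_i$ independently and uniformly from $GF(q)\setminus\{0\}$, and put

$$S=\{tp_i:\ \mathrm{Tr}(c_it)=1,\ 1\le i\le q^2+1\}.$$

Then $|S|=q(q^2+1)/2$. As in Lemma 3(i), $S$ has no words of length at most three.

For a nonzero linear form $f$, let $Z_0=\#\{i:f(p_i)=0\}$ and $Z_1=\#\{i:f(p_i)=c_i\}$. The corresponding character has mean $(Z_0-Z_1)/(q^2+1)$ on $S$. The variable $Z_1$ is binomial with $q^2+1-Z_0$ trials and success probability $1/(q-1)$. Its variance is $O(q)$ and its fourth central moment is $O(q^2)$.

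If $Z_0=q+1$, then $Z_0-Z_1$ has mean 1 and fourth moment $O(q^2)$. There are fewer than $q^4$ such forms. If $Z_0=1$, the mean is $-q-1/(q-1)$ and the fourth moment is $q^4+O(q^3)$. There are $(q^2+1)(q-1)$ such forms. Hence, for some choice of the $c_i$,

$$\Delta_4(S)\le\frac{q^7+O(q^6)}{(q^2+1)^4}=\frac1q+O(q^{-2}).$$

The repeated double $S\times GF(2)^{m-4w}$ has the same $\Delta_4$ and more than $N/(2q)\ge n$ points. By (2) and Lemmas 5 and 6, it yields an $n$-factor design with $A_{3,0}=0$ and $\tilde A_4\le1+\Delta_4(S)$. □

PROOF OF THEOREM 6. Call a set of vectors over $GF(s)$ a *cap* if every subset of at most three vectors is linearly independent. Call it an *affine cap* if it has no three collinear points.

*Lower bound.* In a cap of size $n$, consider the $(s-1)^2\binom n2$ combinations of two vectors with nonzero coefficients. Two different combinations can be equal only if they involve four different vectors. Each word of length four accounts for $6(s-1)$ ordered pairs of equal combinations. By the Cauchy–Schwarz inequality,

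$$6(s-1)A_{4,0}\ge(s-1)^4\binom n2^2\Big/N-(s-1)^2\binom n2 .$$

Since $n^2/N\to\infty$, this is the required lower bound.

*Reduction.* For any cap $T$ in $GF(s)^m$, Fourier inversion and Hölder's inequality give

$$24(s-1)A_{4,0}\le(s-1)^4|T|^4\{1+\Delta_4(T)\}/N .$$

Passing to a random $n$-subset multiplies the expected number of words by at most $(n/|T|)^4$. A subset that does not span can be enlarged in rank as in Lemma 6. It therefore suffices to find a cap with $|T|\ge n$ and $\Delta_4(T)\to0$.

*A starting cap.* The graph of an anisotropic binary quadratic form is an affine cap of $s^2$ points in $GF(s)^3$. Products of affine caps are affine caps, and prefixing a coordinate 1 turns an affine cap into a cap. Hence, for $Q=s^i$ with $i$ large, $GF(Q)$ contains a cap $K_0$ over $GF(s)$ of size $k_0\ge Q^{3/5}$.

Choose $c_y$ independently and uniformly from $GF(Q)\setminus\{0\}$, and put

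$$T_0=\{c_yt(1,y,y^2):\ y\in GF(Q),\ t\in K_0\}.$$

By the Vandermonde determinant, $T_0$ is a cap. It lies in dimension $e_0=3i$ and has $Qk_0\ge s^{8e_0/15}$ points.

A nontrivial character sum over $T_0$ has the form $\sum_y\sigma(c_yf(y))$. Here $f$ is a nonzero polynomial of degree at most two, $\sigma(v)=\sum_{t\in K_0}\chi(vt)$, and $\chi$ is a fixed nontrivial character of $GF(Q)$. The roots of $f$ contribute at most $2k_0$. The other terms are independent with mean $-k_0/(Q-1)$. By Parseval's identity, they have $E|\sigma|^2\le2k_0$ and $E|\sigma|^4\le2k_0^3$. The character sum therefore has fourth absolute moment $O(k_0^4+Qk_0^3+Q^2k_0^2)$. Summing over $f$, we find a choice of the $c_y$ with

$$\Delta_4(T_0)=O(1/Q+1/k_0+Q/k_0^2)=O(Q^{-1/5}).$$

*Enlarging the cap.* Choose $\theta$ with $\max(3/5,\kappa_s-\varepsilon)<\theta<\kappa_s$. At least half of the points of any cap lie outside some hyperplane, and they form an affine cap there. So there are a fixed $l\ge1$ and an affine cap $K\subseteq GF(s)^l$ with $|K|\ge s^{\theta l}$.

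Given a cap $T\subseteq GF(s)^e$ with $|T|\ge s^{8e/15}$, choose independent uniform $v_t\in GF(s)^l$ for $t\in T$. Put

$$T'=\{(t,\ y+v_t):\ t\in T,\ y\in K\}.$$

A linear relation among at most three points of $T'$ must involve a single $t$ and have coefficients that sum to zero. It would then be an affine relation in $K$, which is impossible. So $T'$ is a cap, and $|T'|\ge s^{8(e+l)/15}$.

The characters that are trivial on the new coordinates contribute $\Delta_4(T)$ to $\Delta_4(T')$. The mean of any other character is an average of $|T|$ independent centered variables of modulus at most one. Its fourth absolute moment is at most $3/|T|^2$. Hence, for some choice of the $v_t$,

$$\Delta_4(T')\le\Delta_4(T)+3s^{e+l}/|T|^2\le\Delta_4(T)+3s^{l-e/15}.$$

Start from $T_0$ with $i=\lfloor\sqrt m\rfloor$, and repeat this step while the dimension stays at most $m$. If fewer than $l$ coordinates remain, make one last step with $K=\{0\}$ in those coordinates. The increments of $\Delta_4$ sum to $O(s^{-e_0/15})$. The final cap thus has $\Delta_4\to0$, and it has at least $s^{\theta(m-e_0-l)}\ge n$ points for large $m$. □
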